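\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\Sigma}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\kbar}{\overline{k}}

\begin{document}

\title[Fields of cross-ratios]{An elementary proof of Reichstein's theorem on fields of cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_n = k(x_1, \dots, x_n)$ be a rational function field in $n \geqslant 5$ variables over an arbitrary field $k$, let $K_n \subset L_n$ be the subfield generated by the cross-ratios of the variables, and let $S$ be a group of permutations of the variables. Answering a question of H.~Tsunogai, Z.~Reichstein showed by means of Galois cohomology that rationality and unirationality of $L_n^S$ over $K_n^S$ are each equivalent to the existence of an $S$-orbit of odd size in $\{1, \dots, n\}$. We give a short proof which uses only basic Galois theory and unique factorization of polynomials. An odd orbit yields three generators of $L_n^S$ over $K_n^S$ by averaging. Conversely, unirationality yields an $S$-invariant monomial of odd degree, and hence an odd orbit.
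\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ with algebraic closure $\kbar$ and an integer $n \geqslant 5$. Let $x = (x_1, \dots, x_n)$ be a tuple of independent variables, and put $L_n = k(x)$. For an element $g$ of $\PGL_2(\kbar)$, write
\[ gx = (g \cdot x_1, \dots, g \cdot x_n), \quad \text{where} \quad
\begin{pmatrix} \alpha & \beta \\ \gamma & \delta \end{pmatrix} \cdot z = \frac{\alpha z + \beta}{\gamma z + \delta} \, . \]
The \emph{field of cross-ratios} $K_n = L_n^{\PGL_2}$ consists of those $f \in L_n$ which satisfy $f(gx) = f(x)$ for every such $g$. Its classical generators over $k$ are
\[ [x_1, x_2, x_3, x_i] = \frac{(x_i - x_1)(x_3 - x_2)}{(x_i - x_2)(x_3 - x_1)} \, , \qquad 4 \leqslant i \leqslant n. \]
A subgroup $S$ of the symmetric group $\Sym_n$ acts on $L_n$ by $\sigma(x_i) = x_{\sigma(i)}$. This action commutes with the substitutions $x \mapsto gx$, so it preserves $K_n$. While comparing the Noether problem for $L_n^S$ with its analogue for $K_n^S$, H.~Tsunogai~\cite{tsunogai} was led to ask:

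\begin{question}
For which $S$ is the extension $L_n^S/K_n^S$ rational?
\end{question}

Tsunogai settled a number of cases, among them $S = \Sym_n$. The complete answer is due to Z.~Reichstein~\cite{reichstein}. (For $n \leqslant 4$, where the answer is different, see~\cite{nr}.)

\begin{theorem}[Reichstein] \label{thm.main}
For $n \geqslant 5$ and any subgroup $S \subset \Sym_n$, the following are equivalent:
\begin{enumerate}
\item[\rm (a)] the extension $L_n^S/K_n^S$ is rational,
\item[\rm (b)] the extension $L_n^S/K_n^S$ is unirational,
\item[\rm (c)] some $S$-orbit in $\{1, \dots, n\}$ has an odd number of elements.
\end{enumerate}
\end{theorem}

The only complete earlier proof known to us is the one in~\cite{reichstein}. It passes through a versal torsor, twisting in non-abelian cohomology, and a reduction to $2$-groups. It then relies on a cohomology computation of Florence and Reichstein~\cite{fr}, and on a theorem of Van den Bergh and Schofield about division algebras with prescribed subfields. The positive direction also has a geometric explanation: an odd orbit gives a divisor of odd degree on the universal conic, which therefore splits; see Hassett, Tschinkel and Zhang~\cite[Section 2]{htz}.

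The proof below needs none of these tools, and it treats all $k$ and all $S$ at once. The main saving is in the implication (b) $\Longrightarrow$ (c), where the construction of a division algebra is replaced by computing the degree of a single monomial. The origins of the ideas we use are recorded in Remarks~\ref{rem.torsor} and~\ref{rem.credit}; the proof does not depend on these remarks.

\section{Recasting the problem in terms of frames}

From now on we write $L = L_n$ and $K = K_n$. Permutations and substitutions $x \mapsto gx$ are applied to vectors and matrices entry by entry. A dot denotes the action of a matrix on the projective line.

Call $M = M(x) \in \PGL_2(L)$ a \emph{frame} if
\begin{equation} \label{e.frame}
M(gx) = g \, M(x) \quad \text{for every } g \in \PGL_2(\kbar).
\end{equation}
This is an equality in $\PGL_2(\kbar(x))$.

\begin{proposition} \label{prop.frame}
Each of the conditions {\rm (a)} and {\rm (b)} of Theorem~\ref{thm.main} is equivalent to
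\begin{enumerate}
\item[\rm (d)] there exists a frame fixed by $S$.
\end{enumerate}
\end{proposition}

\begin{remark} \label{rem.torsor}
The terminology is borrowed from the theory of moving frames~\cite{fo}. A frame fixed by $S$ amounts to a trivialization of the $\PGL_2$-torsor studied in~\cite{reichstein}. Thus Proposition~\ref{prop.frame} is a concrete form of the first step of Reichstein's argument, which relates (a) and (b) to the splitting of this torsor.
\end{remark}

We prove Proposition~\ref{prop.frame} from scratch in Section~\ref{sect.proof-frame}.

\section{Generalities on cross-ratios}
\label{sect.generalities}

The facts in this section are standard. Over any field, a fractional linear transformation is determined by its values at three distinct points $p_1, p_2, p_3$, and $z \mapsto [p_1, p_2, p_3, z]$ is the one which sends these points to $0, \infty, 1$. Hence if two $n$-tuples of distinct elements of a field $F$ have the same cross-ratios, then exactly one element of $\PGL_2(F)$ carries the first to the second.

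It also follows that $L$ is generated over $k$ by $x_1, x_2, x_3$ and the $n - 3$ cross-ratios. These $n$ generators must be algebraically independent. So $K$ is infinite, and $L$ has transcendence degree $3$ over $K$.

\begin{lemma} \label{lem.galois}
The group $S$ acts faithfully on $K$, and the multiplication map $K \otimes_{K^S} L^S \to L$ is an isomorphism.
\end{lemma}

\begin{proof}
The kernel of the action of $\Sym_n$ on $K$ is a normal subgroup. It does not contain the $3$-cycle $(1 \, 2 \, 3)$, which moves $[x_1, x_2, x_3, x_4]$. As $n \geqslant 5$, the kernel is trivial. The Galois correspondence for $L/L^S$ now gives $K L^S = L$. So the multiplication map is a surjection between $L^S$-vector spaces of the same dimension $|S|$.
\end{proof}

\section{Proof of Proposition~\ref{prop.frame}}
\label{sect.proof-frame}

Rational extensions are unirational, so (a) $\Longrightarrow$ (b).

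\smallskip
(b) $\Longrightarrow$ (d): Suppose $K^S \subset L^S \subset K^S(y)$, where $y = (y_1, \dots, y_r)$ is a tuple of independent variables. Tensor with $K$ over $K^S$. By Lemma~\ref{lem.galois} we get a $K$-embedding $L \hookrightarrow K(y)$ commuting with $S$, where $S$ acts on $K(y)$ through the coefficients. Let $f_i \in K(y)$ be the image of $x_i$.

Since $K^S$ is infinite, a non-zero polynomial in $K[y]$ cannot vanish on all of $(K^S)^r$. So there is a point $b \in (K^S)^r$ at which $f_1, \dots, f_n$ are defined and take distinct values $a_1, \dots, a_n \in K$. As $b$ is fixed by $S$ and the embedding is the identity on $K$, we have
\[ \sigma(a_i) = a_{\sigma(i)} \quad (\sigma \in S), \qquad [a_1, a_2, a_3, a_i] = [x_1, x_2, x_3, x_i] \quad (i \geqslant 4). \]
By Section~\ref{sect.generalities}, there is a unique $M \in \PGL_2(L)$ such that
\[ M \cdot a_i = x_i \quad \text{for } i = 1, \dots, n. \]
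Applying $\sigma \in S$ to these equations gives $\sigma(M) \cdot a_{\sigma(i)} = x_{\sigma(i)}$ for all $i$, so $\sigma(M) = M$. The substitution $x \mapsto gx$ fixes each $a_i \in K$ and gives $M(gx) \cdot a_i = g \cdot x_i$ for all $i$, so $M(gx) = g M(x)$.

\smallskip
(d) $\Longrightarrow$ (a): Let $M$ be a frame fixed by $S$. Represent it by a matrix with one entry equal to $1$. The other three entries $t_1, t_2, t_3$ then lie in $L^S$. By~\eqref{e.frame}, the points $a_i = M^{-1} \cdot x_i$ are unchanged by every substitution $x \mapsto gx$, so they lie in $K \cup \{\infty\}$. Since $x_i = M \cdot a_i$, we obtain $L = K(t_1, t_2, t_3)$. Comparing transcendence degrees, we see that $t_1, t_2, t_3$ are algebraically independent over $K$. Finally, $K^S(t_1, t_2, t_3) \subset L^S$ and
\[ [L : K^S(t_1, t_2, t_3)] \leqslant [K : K^S] = |S| = [L : L^S]. \]
Hence $L^S = K^S(t_1, t_2, t_3)$.
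\qed

\section{Conclusion of the proof of Theorem~\ref{thm.main}}

It remains to show that (c) and (d) are equivalent.

\begin{proposition} \label{prop.odd}
The group $S$ fixes a frame if and only if it has an orbit of odd size in $\{1, \dots, n\}$.
\end{proposition}

\begin{proof}
(c) $\Longrightarrow$ (d): After renumbering, we may assume that $\{1, \dots, m\}$ is an orbit, with $m$ odd. Put $v_i = \binom{x_i}{1} \in L^2$. For $g = \left( \begin{smallmatrix} \alpha & \beta \\ \gamma & \delta \end{smallmatrix} \right) \in \SL_2(\kbar)$, put $j_i = \gamma x_i + \delta$. Then
\begin{equation} \label{e.factors}
v_i(gx) = \frac{g \, v_i(x)}{j_i} \qquad \text{and} \qquad g \cdot x_i - g \cdot x_l = \frac{x_i - x_l}{j_i \, j_l} \, .
\end{equation}
Consider the $K$-vector space
\[ W = \Big\{ w \in L^2 \; \Big| \; w(gx) = \frac{g \, w(x)}{j_1 \cdots j_m} \ \text{ for every } g \in \SL_2(\kbar) \Big\}. \]
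It is stable under $S$, because $S$ fixes the product $j_1 \cdots j_m$. Since $m$ is odd, we can form
\[ D = (x_2 - x_3)(x_4 - x_5) \cdots (x_{m-1} - x_m), \]
with $D = 1$ if $m = 1$. By~\eqref{e.factors}, $W$ contains the vectors
\[ D \, v_1 \qquad \text{and} \qquad D \, \frac{x_1 - x_3}{x_2 - x_3} \, v_2 . \]
Hence $W$ spans $L^2$ over $L$.

We claim that $W^S$ also spans $L^2$ over $L$. Let $\ell \colon L^2 \to L$ be an $L$-linear form vanishing on $W^S$, and let $w \in W$. Then
\[ \sum_{\sigma \in S} \ell(\sigma(w)) \, \sigma(\lambda) = \ell \Big( \sum_{\sigma \in S} \sigma(\lambda w) \Big) = 0 \quad \text{for every } \lambda \in K. \]
The field embeddings $\sigma|_K \colon K \to L$ are distinct by Lemma~\ref{lem.galois}, so by Dedekind's lemma they are linearly independent over $L$. Thus $\ell(w) = 0$ for every $w \in W$, and so $\ell = 0$. This proves the claim.

Now take two $L$-linearly independent vectors in $W^S$ as the columns of a matrix. Its class in $\PGL_2(L)$ is fixed by $S$. This class satisfies~\eqref{e.frame}, because both columns acquire the same scalar factor and $\SL_2(\kbar)$ maps onto $\PGL_2(\kbar)$.

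\smallskip
(d) $\Longrightarrow$ (c): Let $M$ be a frame fixed by $S$, and put $\varphi = M \cdot \infty \in L \cup \{\infty\}$. Then $\varphi$ is fixed by $S$, and $\varphi(gx) = g \cdot \varphi(x)$ for every $g \in \PGL_2(\kbar)$. In particular, writing $x^{-1} = (x_1^{-1}, \dots, x_n^{-1})$, we have
\[ \varphi(sx) = s \, \varphi(x) \quad (s \in \kbar^{\, \times}) \qquad \text{and} \qquad \varphi(x^{-1}) = \varphi(x)^{-1}. \]
The last identity shows that $\varphi \neq 0, \infty$. Write $\varphi = P/Q$, where $P, Q \in \kbar[x]$ are coprime. Over a unique factorization domain, the numerator and denominator of a fraction in lowest terms are unique up to a common unit. We use this three times.

\smallskip
(i) For $\sigma \in S$ we have $\sigma(P)/\sigma(Q) = P/Q$. So $\sigma$ multiplies $P$ and $Q$ by the same non-zero constant.

\smallskip
(ii) For $s \in \kbar^{\, \times}$ we have $P(sx)/Q(sx) = sP/Q$. So $Q(sx) = c_s Q$ and $P(sx) = s c_s P$ for some constant $c_s$. As $\kbar$ is infinite, $Q$ is homogeneous, say of degree $e$, and $P$ is homogeneous of degree $e + 1$.

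\smallskip
(iii) The polynomials $P$ and $Q$ remain coprime in the unique factorization domain $R = \kbar[x_1^{\pm 1}, \dots, x_n^{\pm 1}]$, and $x \mapsto x^{-1}$ is an automorphism of $R$. So both sides of
\[ \frac{P(x^{-1})}{Q(x^{-1})} = \frac{Q(x)}{P(x)} \]
are in lowest terms over $R$, and their numerators differ by a unit of $R$. That is,
\[ \frac{Q(x)}{P(x^{-1})} = c \, x_1^{d_1} \cdots x_n^{d_n} \quad \text{for some } c \in \kbar^{\, \times} \text{ and } d_1, \dots, d_n \in \mathbb{Z}. \]

\smallskip
By (i), this monomial is fixed by $S$, so $d_i$ depends only on the orbit of $i$. By (ii), its degree is
\[ d_1 + \dots + d_n = e + (e + 1), \]
which is odd. Hence some orbit has odd size.
\end{proof}

Theorem~\ref{thm.main} follows from Propositions~\ref{prop.frame} and~\ref{prop.odd}. \qed

\begin{remark} \label{rem.credit}
The averaging in the first half of the proof is the usual argument for Speiser's lemma on Galois descent of vector spaces; see~\cite[Section 2.3]{gs}. The degree count in the second half is an elementary counterpart of the well-known fact that the line bundle $\mathcal{O}(d_1, \dots, d_n)$ on $(\bbP^1)^n$ admits a $\PGL_2$-linearization exactly when $d_1 + \dots + d_n$ is even. The same parity condition appears in~\cite[Section 2]{htz}. An equivariant map to $\bbP^1$, such as our $\varphi$, is used in the opposite direction in~\cite[Section 3]{nr}, to split the torsor when $n = 4$ and $S$ has a fixed point.
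\end{remark}

\end{document}
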